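\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\uHilb}{\mathcal{H}ilb}
\newcommand{\cactus}[1]{\mathfrak{K}_{#1}(X)}
\newcommand{\linspan}[1]{\langle #1\rangle}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\sch}{\mathsf{sch}}
\newcommand{\ideal}{\mathsf{ideal}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
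\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Irrel}{Irrel}

\title{A short proof of apolarity\\ for border cactus decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buczy\'nska and Buczy\'nski characterised the points of a cactus variety of a smooth projective toric variety by the existence of an apolar ideal in a distinguished component of the multigraded Hilbert scheme.
We give a short proof of their theorem, including the construction of the components.
It is valid over any algebraically closed field and covers linear subspaces, invariant ideals, and all components of the usual Hilbert scheme.
Openness of saturation, the immersion theorem for saturated ideals, and the stratification by Hilbert functions are not needed.
They are replaced by generic freeness for one exact sequence, together with the fact that nested ideals with the same Hilbert function are equal.
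\end{abstract}

{\footnotesize
\noindent\textbf{keywords:}
border apolarity, cactus variety, multigraded Hilbert scheme, generic freeness.}

\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\kk$, with no restriction on its characteristic or cardinality.
Let $X$ be a smooth projective toric variety of positive dimension, let
$S=\bigoplus_{D\in\Pic X}H^0(X,D)$ be its Cox ring, and put $\widetilde S_D=S_D^*$.
A very ample line bundle $L$ embeds $X$ in $\PP(\widetilde S_L)$.
The sections vanishing on a closed subscheme $R\subset X$ span a homogeneous ideal $I(R)\subset S$, and the \emph{linear span} of $R$ is
\[
  \linspan{R}=\PP\bigl(I(R)_L^{\perp}\bigr)\subset \PP(\widetilde S_L).
\]
Border apolarity describes limits of such spans by means of ideals in $S$.
Buczy\'nska and Buczy\'nski introduced it for complex secant varieties in \cite{BB21}, and extended it to cactus varieties over $\kk$ in \cite{BB26}.
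The purpose of this article is to simplify the proof of that extension.

\subsection{Cactus varieties and apolarity}

For positive integers $r$ and $i$, the \emph{Grassmann cactus variety} is
\[
 \cactus{r,i}=\overline{\bigl\{[E]\in\Gr(i,\widetilde S_L)\mid
   \PP E\subset\linspan{R}\text{ for a finite }R\subset X,\ \deg R\leqslant r\bigr\}}.
\]
Allowing only reduced $R$ gives the \emph{Grassmann secant variety} $\sigma_{r,i}(X)$.
For $i=1$ these are the ordinary cactus and secant varieties.
If $\cH$ is an irreducible component of the Hilbert scheme $\uHilb(X)$, parametrising subschemes of any dimension, we also set
\[
 \cactus{\cH,i}=\overline{\bigl\{[E]\in\Gr(i,\widetilde S_L)\mid
   \PP E\subset\linspan{R}\text{ for some }[R]\in\cH\bigr\}}.
\]

The \emph{apolarity action} of $\Theta\in S_D$ on $F\in\widetilde S_L$ is given by
$(\Theta\hook F)(\Psi)=F(\Theta\Psi)$ for $\Psi\in S_{L-D}$.
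We write $\Ann(E)\subset S$ for the annihilator of a subspace $E\subset\widetilde S_L$.
If $I$ is a homogeneous ideal, then $\sum_D I_DS_{L-D}=I_L$, and therefore
\begin{equation}\label{equ_apolarity}
   I\subset\Ann(E)\iff E\subset I_L^{\perp}.
\end{equation}

\subsection{Main results}

The multigraded Hilbert scheme $\Hilb(S)$ parametrises homogeneous ideals of $S$.
Sending an ideal $I$ to its zero scheme $Z(I)$ is a morphism $\sch\colon\Hilb(S)\to\uHilb(X)$, see \S\ref{sec_Hilb}.
By the Hilbert function of $I$ we mean $D\mapsto\dim(S/I)_D$.
Components carry the reduced structure, points are closed, and ``general'' means ``in a dense open subset''.

The first statement singles out the ideals that appear in the main theorem.

\begin{prop}[{\cite[Prop.~1.3]{BB26}}]\label{prop_components}
Let $\cH$ be an irreducible component of $\uHilb(X)$.
Exactly one irreducible component $\bH_{\cH}$ of $\Hilb(S)$ has a saturated general member and is mapped by $\sch$ birationally onto $\cH$.
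The Hilbert function $h_{\cH}$ of its members is that of $I(R)$ for a general $[R]\in\cH$.
\end{prop}

Let $\uHilb_r(X)$ be the Hilbert scheme of finite subschemes of degree $r$.
A finite scheme has \emph{socle dimension at most $i$} if in each of its local rings the annihilator of the maximal ideal has dimension at most $i$.
For $i=1$ this says that the scheme is Gorenstein.

\begin{thm}[Apolarity for Border Cactus Decompositions, ABCD]\label{thm_abcd}
A point $[E]\in\Gr(i,\widetilde S_L)$ belongs to $\cactus{r,i}$ if and only if there are an irreducible component $\cH\subset\uHilb_r(X)$ and $[I]\in\bH_{\cH}$ with $I\subset\Ann(E)$.
One can require in addition that $\cH$ contains a scheme of socle dimension at most $i$, so a Gorenstein scheme when $i=1$.
\end{thm}

The case $i=1$ is \cite[Thm~1.4]{BB26}.
We deduce the theorem from the following statement about a single component.

\begin{thm}[{\cite[\S4.2]{BB26}}]\label{thm_one_component}
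For every irreducible component $\cH\subset\uHilb(X)$ and every $[E]\in\Gr(i,\widetilde S_L)$,
\[
  [E]\in\cactus{\cH,i}\iff I\subset\Ann(E)\text{ for some }[I]\in\bH_{\cH}.
\]
If these conditions hold and a connected solvable algebraic group $G\subset\Aut(X)$ fixes $[E]$, then $I$ can be chosen $G$-invariant.
\end{thm}

The weak versions of both theorems, \cite[Thms~1.1, 1.2]{BB26}, are Corollaries~\ref{cor_secant} and~\ref{cor_weak_abcd}.

\subsection{Comparison with the literature}

To our knowledge, the only earlier proof of these results is the one in \cite{BB26}.
It relies on two theorems of Jelisiejew and Ma\'ndziuk \cite{JM}: the saturated ideals form an open subset of $\Hilb(S)$, and, for a fixed Hilbert function, $\sch$ is an immersion on that subset.
It also stratifies families of subschemes by Hilbert functions \cite[\S2.3]{BB26}, resolves a rational linear span map \cite[\S3.2]{BB26}, and compares the generic fibres of Grassmannian bundles \cite[\S2.1, \S3.3]{BB26}.

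These results have their own interest, but we neither use nor reprove them.
The difficulty they address is that a single open set of subschemes must behave well in infinitely many degrees.
Two observations suffice to deal with it.
\begin{itemize}
\item An ideal is saturated exactly when one map of finitely generated modules is injective.
Wherever the cokernel is free over the base, this map splits, so it stays injective on fibres in all degrees at once.
Hence $R\mapsto I(R)$ is a morphism on a dense open set $U\subset\cH$ (Proposition~\ref{prop_ideal_map}).
\item Any ideal defining $R$ is contained in $I(R)$, so it equals $I(R)$ if it has the same Hilbert function.
Thus, once the Hilbert function is fixed, the image of $U$ is the entire preimage $\sch^{-1}(U)$.
It is open by continuity, and its closure is a component (\S\ref{sec_components}).
\end{itemize}

From \cite{BB21,BB26} we keep the map $R\mapsto I(R)$, the incidence variety over $\bH_{\cH}$, and the use of Borel's theorem.
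Applying generic freeness to a cokernel is a standard device.
It is one of the steps of the openness proof in \cite{JM}, and \cite{CCS} treats specialisation of graded modules much more generally.
Haiman and Sturmfels obtain the coherent component of the toric Hilbert scheme in a similar way to ours, as the closure of an irreducible open preimage \cite[\S5]{HS}.
The reduction to Gorenstein schemes is due to \cite[Prop.~2.2]{BB14} and \cite[Cor.~6.20]{BJ}, and its version for subspaces to \cite[Thm~1]{BBG}.
We prove it in Lemma~\ref{lem_socle} by the socle argument of Jelisiejew and Keneshlou \cite[Prop.~4.2]{JK}.
Finally, Jagie{\l}{\l}a and Jelisiejew \cite{JJ} give an analogue of border apolarity without multigraded Hilbert schemes, which is a different statement from those above.

Beyond basic algebraic and toric geometry, we quote only the existence and projectivity of the two Hilbert schemes and, for invariant ideals, Borel's fixed point theorem.

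\section{Multihomogeneous ideals and generic freeness}

Both lemmas in this section are standard.
We include their proofs so that the whole argument can be checked here.

\subsection{Ideals and subschemes of a toric variety}

Recall from \cite{Cox} that $S$ is a polynomial ring with finite dimensional graded pieces.
Its irrelevant ideal $\Irrel=(b_1,\dotsc,b_n)$ has one monomial generator for each maximal cone of the fan.
The affine charts $X_j=\{b_j\ne0\}$ cover $X$, and $H^0(X_j,D)=S[b_j^{-1}]_D$.
Since $X$ is smooth, $S[b_j^{-1}]$ has a unit in every degree.

Let $A$ be a finitely generated $\kk$-algebra and $S_A=A\otimes_{\kk}S$.
A homogeneous ideal $J\subset S_A$ defines a closed subscheme $Z(J)\subset\Spec A\times X$, whose ring over $X_j$ is $(S_A/J)[b_j^{-1}]_0$.
Conversely, the sections vanishing on a closed subscheme $\cR\subset\Spec A\times X$ span a homogeneous ideal $I(\cR)\subset S_A$.
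We call $J$ \emph{saturated} if $(J:\Irrel)=J$.

\begin{lemma}\label{lem_dictionary}
In this setting the following hold.
\begin{enumerate}
\item $J\subset I(Z(J))$, with equality if and only if $J$ is saturated.
\item $Z(I(\cR))=\cR$. In particular, $I(\cR)$ is saturated.
\item The formation of $Z(J)$ commutes with base change in $A$, and $Z(J)$ is flat over $A$ whenever $S_A/J$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
After multiplying a homogeneous $\Theta$ by a unit of the opposite degree, we see that it vanishes on $Z(J)$ over $X_j$ exactly when $\Theta\in J[b_j^{-1}]$.
So $I(Z(J))=\bigcup_t(J:\Irrel^t)$, which gives (i).
If a function $\Theta/b_j^t$ vanishes on $\cR$ over $X_j$, then a power of $b_j$ kills the section $\Theta|_{\cR}$.
Thus the function lies in $I(\cR)[b_j^{-1}]_0$, which gives (ii).
Localising and taking a graded piece commute with base change and preserve flatness, which gives (iii).
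\end{proof}

\subsection{Generic freeness}

\begin{lemma}[{Grothendieck, see \cite[Thm~14.4]{Eis}}]\label{lem_generic_freeness}
If $A$ is a domain and $N$ is a finitely generated $S_A$-module, then $N[a^{-1}]$ is free over $A[a^{-1}]$ for some non-zero $a\in A$.
\end{lemma}

\begin{proof}
We recall the usual Gr\"obner basis argument.
Write $N=S_A^{\oplus m}/Q$ and fix a monomial order on $S_A^{\oplus m}$.
By Dickson's lemma, there are non-zero $q_1,\dotsc,q_s\in Q$ such that the leading monomial of each non-zero element of $Q$ is a multiple of that of some $q_l$.
Let $a$ be the product of the leading coefficients of the $q_l$.
By division with remainder, the monomials that are not such multiples span $N[a^{-1}]$.
They are independent, since a non-trivial relation, with denominators cleared, would be an element of $Q$ having one of them as its leading monomial.
\end{proof}

\section{Hilbert schemes and distinguished components}

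In this section we construct an inverse of $\sch$ over a dense open subset of each component of $\uHilb(X)$.

\subsection{The two Hilbert schemes}\label{sec_Hilb}

The scheme $\uHilb(X)$ represents flat families of closed subschemes of $X$.
It is a disjoint union of projective schemes, one of which is $\uHilb_r(X)$ \cite[Thm~I.1.4]{Kol}.
For each $h\colon\Pic X\to\NN$ there is a projective scheme $\Hilb_h(S)$ whose $A$-points are the homogeneous ideals $J\subset S_A$ such that $(S_A/J)_D$ is locally free of rank $h(D)$ for all $D$ \cite[Thm~1.1, Cor.~1.2]{HS}.
By definition $\Hilb(S)=\bigsqcup_h\Hilb_h(S)$.
Lemma~\ref{lem_dictionary}(iii) says that $J\mapsto Z(J)$ is a map of functors, and this is the morphism $\sch$.

From now on we give all Hilbert schemes their reduced structure.
Morphisms between their open subsets are then determined by their values on points.

\subsection{The ideal of a general fibre}

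\begin{prop}\label{prop_ideal_map}
Suppose $A$ is a finitely generated $\kk$-domain and $\cR\subset\Spec A\times X$ is a closed subscheme.
Then there are a dense open set $U\subset\Spec A$, a function $h\colon\Pic X\to\NN$, and a morphism
$\ideal\colon U\to\Hilb_h(S)$ such that $\ideal(u)=[I(\cR_u)]$ for all $u\in U$.
\end{prop}

\begin{proof}
Put $J=I(\cR)$ and $M=S_A/J$.
The map $\mu\colon m\mapsto(b_1m,\dotsc,b_nm)$ has kernel $(J:\Irrel)/J=0$, so we have an exact sequence of finitely generated $S_A$-modules
\begin{equation}\label{equ_sequence}
  0\longrightarrow M\overset{\mu}{\longrightarrow}M^{\oplus n}\longrightarrow C\longrightarrow 0.
\end{equation}
By Lemma~\ref{lem_generic_freeness}, both $M$ and $C$ become free over $A[a^{-1}]$ for some $a\neq 0$.
Let $U=\Spec A[a^{-1}]$.

Each $M_D[a^{-1}]$ is a finitely generated summand of a free module over a domain, so it is locally free of constant rank, say $h(D)$.
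Hence $J$ defines a morphism $U\to\Hilb_h(S)$.
It sends $u$ to $[J_u]$, where $S/J_u=M\otimes_A\kappa(u)$.

Since $C[a^{-1}]$ is free, the localisation of \eqref{equ_sequence} splits over $A[a^{-1}]$.
Therefore $\mu$ remains injective on $S/J_u$ for every $u\in U$, that is, $J_u$ is saturated.
Lemma~\ref{lem_dictionary} gives $Z(J_u)=\cR_u$, and then $J_u=I(\cR_u)$.
\end{proof}

\subsection{Distinguished components}\label{sec_components}

\begin{proof}[Proof of Proposition~\ref{prop_components}]
Choose a non-empty affine open subset of $\cH$ that meets no other component, and apply Proposition~\ref{prop_ideal_map} to the universal family over it.
We obtain a dense subset $U\subset\cH$, open in $\uHilb(X)$, and a morphism $\ideal\colon U\to\Hilb_h(S)$ with $\ideal([R])=[I(R)]$.
It takes values in the open subset
\[
   V=\sch^{-1}(U)\cap\Hilb_h(S)
\]
of $\Hilb(S)$, because $Z(I(R))=R$.

If $[I]\in V$, then $I\subset I(Z(I))$, and both ideals have Hilbert function $h$. Hence
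\begin{equation}\label{equ_V}
   I=I(Z(I))\quad\text{for all }[I]\in V.
\end{equation}
So $\sch\colon V\to U$ and $\ideal\colon U\to V$ are mutually inverse isomorphisms.
In particular, $V$ is a non-empty irreducible open set, and its closure $\bH_{\cH}:=\overline V$ is an irreducible component of $\Hilb(S)$.
The members of $V$ are saturated by \eqref{equ_V}.
The morphism $\sch\colon\bH_{\cH}\to\cH$ is birational, and it is onto since $\bH_{\cH}$ is projective.
The Hilbert function in the statement is $h_{\cH}=h$.

Suppose $\bH'$ is also a component with the two properties.
A general $[I]\in\bH'$ is saturated and has $[Z(I)]\in U$, so $[I]=\ideal([Z(I)])\in V$.
Thus $\bH'\subset\overline V$, and the two components coincide.
\end{proof}

\section{Apolarity and border cactus decompositions}

For a component $\cH$ we keep the notation $U\subset\cH$ and $V\subset\bH_{\cH}$ of \S\ref{sec_components}.

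\subsection{Case of an arbitrary component}

\begin{proof}[Proof of Theorem~\ref{thm_one_component}]
The spaces $I_L^{\perp}$ form a vector subbundle of $\bH_{\cH}\times\widetilde S_L$. Therefore
\[
  P=\bigl\{([I],[E])\in\bH_{\cH}\times\Gr(i,\widetilde S_L)\mid E\subset I_L^{\perp}\bigr\}
\]
is closed, and locally over $\bH_{\cH}$ it is a product with a (possibly empty) Grassmannian.
So $P$ is projective, and its part $P_V$ over $V$ is dense.
Let $\xi\colon P\to\Gr(i,\widetilde S_L)$ be the projection. Then
\begin{equation}\label{equ_sandwich}
  \xi(P_V)\ \subset\
  \bigl\{[E]\mid \PP E\subset\linspan{R}\text{ for some }[R]\in\cH\bigr\}
  \ \subset\ \xi(P).
\end{equation}
The first inclusion follows from \eqref{equ_V}.
For the second, every $[R]\in\cH$ is $[Z(I)]$ for some $[I]\in\bH_{\cH}$, and $I\subset I(R)$ implies $I(R)_L^{\perp}\subset I_L^{\perp}$.
As $\xi(P)$ is closed and $\xi(P_V)$ is dense in it, taking closures gives $\cactus{\cH,i}=\xi(P)$.
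By \eqref{equ_apolarity}, this is the required equivalence.

The connected group $G$ fixes every class $D$ in the lattice $\Pic X$, and an isomorphism $g^*D\simeq D$ is unique up to a scalar.
So $G$ acts on all the $\PP(S_D)$, compatibly with multiplication, and hence on $\Hilb_h(S)$.
It is linear, being a subgroup of $\PGL(\widetilde S_L)$, and by connectedness it preserves the component $\bH_{\cH}$.
Borel's theorem states that a connected solvable linear group acting on a non-empty projective variety has a fixed point \cite[Thm~10.4]{Bor}.
Applied to the fibre $\xi^{-1}([E])$, it provides an invariant ideal.
\end{proof}

\subsection{Case of secant varieties}

This subsection is not needed for Theorem~\ref{thm_abcd}.
Let $Y\subset X^r$ be the irreducible variety of $r$-tuples of distinct points.
Its image in $\uHilb_r(X)$ is the open set of reduced schemes, whose closure is the \emph{smoothable component}.

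\begin{cor}[Border apolarity]\label{cor_secant}
If $\cH$ is the smoothable component, then $\cactus{\cH,i}=\sigma_{r,i}(X)$ and $h_{\cH}(D)=\min(r,\dim S_D)$ for all $D$.
In particular, for $[E]\in\sigma_{r,i}(X)$ there is a homogeneous ideal $I\subset\Ann(E)$ with this Hilbert function, and it can be chosen invariant under a group $G$ as in Theorem~\ref{thm_one_component}.
\end{cor}

\begin{proof}
We may choose $U$ to consist of reduced schemes.
Then $\xi(P_V)\subset\sigma_{r,i}(X)\subset\cactus{\cH,i}$, and the first claim follows by taking closures.

Fix $D$.
The tuples imposing $\min(r,\dim S_D)$ independent conditions on $S_D$ form an open subset of $Y$.
It is non-empty: as long as a non-zero section vanishes at the points already chosen, pick the next point outside its zero locus.
This subset meets the preimage of $U$, which gives the value of $h_{\cH}(D)$.
The rest is Theorem~\ref{thm_one_component}.
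\end{proof}

\subsection{Case of cactus varieties}

\begin{lemma}\label{lem_socle}
Suppose $\dim E=i\geqslant 1$ and $\PP E\subset\linspan{R}$ for a finite $R\subset X$ of degree at most $r$.
Then $R$ can be chosen of degree exactly $r$ and of socle dimension at most $i$.
\end{lemma}

\begin{proof}
First take $R$ of the least possible degree.
A trivialisation of $L|_R$ gives a restriction map $\rho\colon S_L\to\cO(R)$ with kernel $I(R)_L$.
Since $E$ vanishes on this kernel, it has a basis $\lambda_1\circ\rho,\dotsc,\lambda_i\circ\rho$ with $\lambda_l\in\cO(R)^*$.
If the socle of a local factor of $\cO(R)$ had dimension greater than $i$, it would contain some $s\neq0$ killed by all the $\lambda_l$.
The line $\kk s$ is an ideal, so it defines a subscheme $R'\subsetneq R$.
Then $E$ vanishes on $I(R')_L=\rho^{-1}(\kk s)$, contrary to the minimality of $R$.
Hence $R$ has socle dimension at most $i$.
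Now add $r-\deg R$ distinct reduced points of $X\setminus R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_abcd}]
By definition, $\cactus{\cH,i}\subset\cactus{r,i}$ for every component $\cH$ of $\uHilb_r(X)$.
Consider the union of the sets $\cactus{\cH,i}$ over those $\cH$ that contain a scheme of socle dimension at most $i$.
It is a finite union, hence closed, and by Lemma~\ref{lem_socle} it contains a dense subset of $\cactus{r,i}$.
So it equals $\cactus{r,i}$.
Both assertions now follow from Theorem~\ref{thm_one_component}.
\end{proof}

\begin{cor}[Weak ABCD]\label{cor_weak_abcd}
Given $X$ and $r$, there are finite subschemes $R_1,\dotsc,R_k\subset X$ of degree $r$ with the following property.
For every very ample $L$, every $i$, and every $[E]\in\cactus{r,i}$, some homogeneous ideal $I\subset\Ann(E)$ has the same Hilbert function as one of the $I(R_j)$.
\end{cor}

\begin{proof}
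Take a general member of each component of $\uHilb_r(X)$, and use Proposition~\ref{prop_components} and Theorem~\ref{thm_abcd}.
\end{proof}

\begin{thebibliography}{BBG25}

\bibitem[BB14]{BB14}
W.~Buczy\'nska and J.~Buczy\'nski.
Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes.
\emph{J. Algebraic Geom.} 23 (2014), 63--90.

\bibitem[BB21]{BB21}
W.~Buczy\'nska and J.~Buczy\'nski.
Apolarity, border rank, and multigraded Hilbert scheme.
\emph{Duke Math. J.} 170 (2021), 3659--3702.

\bibitem[BB26]{BB26}
W.~Buczy\'nska and J.~Buczy\'nski.
Apolarity for border cactus decompositions.
arXiv:2601.19558.

\bibitem[BBG25]{BBG}
W.~Buczy\'nska, J.~Buczy\'nski, and M.~Ga{\l}\k{a}zka.
Grassmann cactus variety and socle dimension.
arXiv:2507.21586.

\bibitem[BJ17]{BJ}
J.~Buczy\'nski and J.~Jelisiejew.
Finite schemes and secant varieties over arbitrary characteristic.
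\emph{Differential Geom. Appl.} 55 (2017), 13--67.

\bibitem[Bor91]{Bor}
A.~Borel.
\emph{Linear Algebraic Groups}, second edition.
Springer, 1991.

\bibitem[CCS20]{CCS}
M.~Chardin, Y.~Cid-Ruiz, and A.~Simis.
Generic freeness of local cohomology and graded specialization.
arXiv:2002.12053.

\bibitem[Cox95]{Cox}
D.~A. Cox.
The homogeneous coordinate ring of a toric variety.
\emph{J. Algebraic Geom.} 4 (1995), 17--50.

\bibitem[Eis95]{Eis}
D.~Eisenbud.
\emph{Commutative Algebra with a View Toward Algebraic Geometry}.
Springer, 1995.

\bibitem[HS04]{HS}
M.~Haiman and B.~Sturmfels.
Multigraded Hilbert schemes.
\emph{J. Algebraic Geom.} 13 (2004), 725--769.

\bibitem[JJ26]{JJ}
J.~Jagie{\l}{\l}a and J.~Jelisiejew.
Unrestrictions and concise secant varieties.
arXiv:2604.24879.

\bibitem[JK21]{JK}
J.~Jelisiejew and H.~Keneshlou.
On construction of $k$-regular maps to Grassmannians via algebras of socle dimension two.
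arXiv:2112.14106.

\bibitem[JM22]{JM}
J.~Jelisiejew and T.~Ma\'ndziuk.
Limits of saturated ideals.
arXiv:2210.13579.

\bibitem[Kol96]{Kol}
J.~Koll\'ar.
\emph{Rational Curves on Algebraic Varieties}.
Springer, 1996.

\end{thebibliography}

\end{document}
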